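# Excluding pairs of graphs with polynomially many parts

Claude

*Autonomous unpublished manuscript*

## Abstract

Chudnovsky, Scott and Seymour proved that every $\{H,J\}$-free graph can be partitioned into a bounded number $P(H,J)$ of parts, each of which is a single vertex or excludes a component of $H$ or an anticomponent of $J$. For fixed $H$, the best previous bound was quasi-polynomial in $|J|$. We prove a polynomial bound for every $H$. We also determine $\log P(H,J)$ up to a constant factor when the components of $H$ and the anticomponents of $J$ have bounded size and are sufficiently numerous.

This settles two problems of Chudnovsky, Scott, Seymour and Spirkl. Every graph is self-isolating, and a forest satisfies the polynomial Gyárfás–Sumner conjecture if and only if each of its components does.

## 1. Introduction

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and the graphs $H,J$ are always non-null. A *copy* of $F$ is an induced subgraph isomorphic to $F$. A graph or vertex set is *$F$-free* if it contains no copy of $F$. A set is *complete* (*anticomplete*) to another if the two are disjoint and all (none) of the edges between them are present. The *anticomponents* of $J$ are the subgraphs of $J$ induced on the vertex sets of the components of its complement.

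Call a vertex set *permitted* if it has at most one vertex, or is $F$-free for some $F$ that is a component of $H$ or an anticomponent of $J$. Let $P(H,J)$ be the least $P$ such that every $\{H,J\}$-free graph has a partition into at most $P$ permitted sets.

### Previous results

The main theorem of Chudnovsky, Scott and Seymour [3] is that $P(H,J)$ is finite. They iterate the following statement. Let $H$ be the disjoint union of $H_1,H_2$, let $J$ be the join of $J_1,J_2$, and suppose these four graphs have at most $m$ vertices each. Then every $\{H,J\}$-free graph has a partition into $2(m+1)^m$ sets, each of which is a singleton or excludes one of the four graphs.

Nguyen, Scott and Seymour [10, 4.2] reduced the number of sets to
$$|H_1|\bigl(2+\max(|H_1|,|J_1|)\bigr)^{|H_1|}+3 .$$
Repeatedly halving the set of anticomponents of $J$, as in [10, 4.4], then gives
$$P(H,J)\le (|J|+1)^{O_H(\log(|J|+1))}. \tag{1}$$
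To our knowledge this is the best previous bound for a general fixed $H$, even when $J$ is complete. In a different direction, Hajebi and Spirkl [7] extended the finiteness theorem to edge-colourings with more than two colours.

The logarithm in (1) is an obstacle in the theory of $\chi$-boundedness. A forest $H$ is *good* if $\chi(G)$ is bounded by a polynomial in $\omega(G)$ for all $H$-free graphs $G$. The polynomial Gyárfás–Sumner conjecture says that all forests are good. Whether a disjoint union of good forests is good is an open problem raised in [4] and [10]. Its quasi-polynomial analogue is proved in [10].

To approach this problem, Chudnovsky, Scott, Seymour and Spirkl [4] call $H$ *self-isolating* if for every non-decreasing polynomial $\psi:\mathbb N\to\mathbb N$ there is a polynomial $\phi$ with the following property. Every graph $G$ with $\chi(G)>\phi(\omega(G))$ has a vertex set $A$ with $\chi(A)>\psi(\omega(A))$ that is either $H$-free or anticomplete to a copy of $H$. They asked which graphs are self-isolating. Stars, paths, complete graphs and complete bipartite graphs are known to be [4, 5].

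### New results

Given $H,J$ and a graph $G$, call $X\subseteq V(G)$ *basic* if at least one of the following holds:

- $|X|\le 1$;
- $X$ is $H$-free;
- $X$ is anticomplete to a copy of $H$ in $G$;
- $X$ is $J'$-free for some anticomponent $J'$ of $J$;
- $X$ is complete to a copy of $J$ in $G$.

Our main result makes no assumption on $G$.

**Theorem 1.** *There is a non-decreasing integer-valued function $C(h)\le(2h)^{O(h)}$ such that, for all $H,J$, the vertex set of every graph can be partitioned into at most $(|J|+1)^{C(|H|)}$ basic sets.*

It removes the logarithm from (1).

**Theorem 2.** *If $H$ has components $H_1,\dots,H_a$, in any order, then for every $J$,*
$$P(H,J)\le (|J|+1)^{C(|H_1|)+\dots+C(|H_{a-1}|)} .$$

If $H$ is edgeless and $J$ is complete, then $P(H,J)+1$ is a Ramsey number. The next theorem shows that the Erdős–Szekeres binomial coefficient still governs $P(H,J)$ when vertices are replaced by arbitrary graphs of bounded size.

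**Theorem 3.** *For every $h$ there are $c,a_0$ with the following property. Suppose that $H$ has $a$ components and $J$ has $b$ anticomponents, all with at most $h$ vertices. Then*
$$P(H,J)\le\binom{a+b}{a}^{c},\qquad\text{and if } a,b\ge a_0 \text{ then }\quad P(H,J)\ge \binom{a+b}{a}^{1/150}.$$

In particular, the polynomial in Theorem 2 cannot be replaced by a subpolynomial function, and its degree must depend on $H$.

**Corollary 4.** *Every graph is self-isolating. A forest is good if and only if all its components are good.*

Thus the polynomial Gyárfás–Sumner conjecture reduces to trees. For example, the $P_5$-free trees are good (see [4]) and $P_5$ is good [9], so every disjoint union of such trees is good.

The exponent $C(h)$ is large. We do not improve the bounds of [3, 10] when $H$ and $J$ each consist of two large pieces and all four have comparable size.

### Method

Suppose that $V(G)$ cannot be covered by few basic sets. We show that any small graph can then be embedded in $G$ so that each vertex avoids a few basic sets, prescribed in terms of the earlier vertices. This is impossible for $H$ plus an isolated vertex.

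To add a vertex to such an embedding, we need a distribution on neighbourhood patterns that is varied and survives the deletion of a few basic sets. We obtain it from a dichotomy. If some distribution that survives deletions is hard to predict coordinate by coordinate, it is already varied enough. Otherwise a learning argument gives a single random function on all of $V(G)$ that survives deletions on every short tuple. We can then apply density arguments to that function.

Several ingredients are borrowed.

- Step 2 of Lemma 10 is a probabilistic form of the key observation of [3, 10].
- Combining dependent random choice with a lower density bound, in order to find induced subgraphs, is an idea of Fox and Sudakov [6].
- Lemma 8 uses the exchangeability and "Occam's razor" arguments of learning theory [8, 1].
- Duality followed by a net argument, as in Step 3 of Lemma 10, appears for example in [2].

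## 2. Robust distributions

In Sections 2–5, fix $H,J$ and put $n=\max(|H|,|J|,2)$. Let $G$ be a graph with vertex set $V$. All probability spaces are finite, and "minimax" means the minimax theorem for finite zero-sum games.

A family $\mathcal S$ of subsets of $V$ is *admissible* if it contains all basic sets and is closed under taking subsets. For an integer $s\ge1$, let $s\mathcal S$ be the family of unions of at most $s$ members of $\mathcal S$. It is again admissible, and $t(s\mathcal S)=(ts)\mathcal S$. If $V'\subseteq V$, then the members of $\mathcal S$ contained in $V'$ form an admissible family for $G[V']$.

Let $Z=(z_1,\dots,z_m)$ be a non-empty tuple of vertices, with repetitions allowed. The *trace* of $x\in V$ is the word $\operatorname{tr}_Z(x)\in\{0,1\}^m$ whose $i$th entry is $1$ exactly when $x$ is adjacent to $z_i$. A set $R\subseteq V$ *kills* a word $w$ on $Z$ if every vertex with trace $w$ belongs to $R$. In particular, a word that is not a trace is killed by every set.

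A distribution $\pi$ on $\{0,1\}^m$ is *$(\mathcal S,\theta)$-robust on $Z$* if
$$\pi\{w: R\text{ kills }w\text{ on }Z\}\le\theta\qquad\text{for every }R\in\mathcal S .$$
We use three immediate properties.

- **(R1)** A mixture of $(\mathcal S,\theta)$-robust distributions on $Z$ is $(\mathcal S,\theta)$-robust.
- **(R2)** Selecting coordinates, possibly with repetitions, gives an $(\mathcal S,\theta)$-robust distribution on the corresponding tuple. Indeed, a set that kills the selected word also kills the full word.
- **(R3)** Conditioning on an event of probability at least $p$ gives an $(\mathcal S,\theta/p)$-robust distribution.

**Lemma 5.** *If $\mathcal S$ is admissible, $\theta>0$ and $V\notin\lceil m/\theta\rceil\mathcal S$, then every tuple of length at most $m$ carries an $(\mathcal S,\theta)$-robust distribution.*

*Proof.* Suppose some tuple does not. By minimax, there is a random member of $\mathcal S$ that kills each word on this tuple with probability more than $\theta$. Take $\lceil m/\theta\rceil$ independent samples. The expected number of words killed by none of them is at most $2^me^{-m}<1$. So in some outcome every word is killed by one of the samples. These samples cover $V$, a contradiction. ∎

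A sequence of words $w_1,\dots,w_k$ of equal length is *rich* if for every $\sigma\in\{0,1\}^k$ there is a coordinate $i$ with $(w_1(i),\dots,w_k(i))=\sigma$. A distribution on words is *$(k,\beta)$-rich* if $k$ independent samples are rich with probability at least $1-\beta$.

Our first goal is to find a distribution that is both robust and rich. We use the following form of dependent random choice.

**Lemma 6.** *Let $\pi,\lambda$ be distributions on sets $\Omega,I$ respectively. For each $\omega\in\Omega$ let $M(\omega)\subseteq I$, and suppose that $\mathbb E_{\omega\sim\pi}\lambda(M(\omega))\ge y>0$. Let $\mathcal B\subseteq\Omega^k$ and $\beta>0$, and suppose that independent $\omega_1,\dots,\omega_k\sim\pi$ satisfy*
$$\mathbb E\Bigl[\mathbf 1_{\mathcal B}(\omega_1,\dots,\omega_k)\,\lambda\Bigl(\bigcap_j M(\omega_j)\Bigr)\Bigr]\le \beta y^k/2. \tag{2}$$
*Then there is $U\subseteq\Omega$ with $\pi(U)\ge y/2$ such that $k$ independent samples from $\pi(\cdot\mid U)$ form a member of $\mathcal B$ with probability at most $\beta$.*

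*Proof.* Choose $i\sim\lambda$ and put $U=\{\omega:i\in M(\omega)\}$. By Jensen's inequality, $\mathbb E[\pi(U)^k]\ge y^k$. The left side of (2) equals $\mathbb E[\pi^k(\mathcal B\cap U^k)]$. So for some $i$,
$$\pi(U)^k-\beta^{-1}\pi^k(\mathcal B\cap U^k)\ge y^k/2 .$$
Both conclusions follow. ∎

## 3. A prediction dichotomy

Let $\pi$ be a distribution on $\{0,1\}^r$. For $w$ in its support, let $p_i(w)$ be the conditional probability that the $i$th entry is $1$, given that the first $i-1$ entries agree with $w$. Put $e_i(w)=\min(p_i(w),1-p_i(w))$. Thus $\mathbb E_\pi e_i$ is the error probability of the best rule for guessing the $i$th entry from the earlier ones. We call $\pi$ *$\varepsilon$-predictable* if
$$\frac1r\sum_{i=1}^r\mathbb E_\pi e_i\le\varepsilon .$$

**Lemma 7.** *Let $\varepsilon,\beta\in(0,1)$ and $r\ge 2\cdot4^k\beta^{-1}\varepsilon^{-2k}$. If a distribution $\pi$ on $\{0,1\}^r$ is not $\varepsilon$-predictable, then there is an event $U$ with $\pi(U)\ge\varepsilon/2$ such that $\pi(\cdot\mid U)$ is $(k,\beta)$-rich.*

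*Proof.* Let $\lambda$ be uniform on $\{1,\dots,r\}$, and put $M(w)=\{i:e_i(w)\ge\varepsilon/2\}$. Since $e_i\le1/2$, we have $\varepsilon<\varepsilon/2+\frac12\mathbb E\lambda(M(w))$. Hence $\mathbb E\lambda(M(w))\ge\varepsilon$.

Take independent $w_1,\dots,w_k\sim\pi$ and put $N=|\bigcap_jM(w_j)|$. Fix $\sigma\in\{0,1\}^k$, and expose the columns $(w_1(i),\dots,w_k(i))$ in order of $i$. Whether $i\in\bigcap_jM(w_j)$ is determined by the earlier columns. When this holds, column $i$ equals $\sigma$ with conditional probability at least $(\varepsilon/2)^k$. Therefore
$$\Pr[N\ge\ell\text{ and no column equals }\sigma]\le\bigl(1-(\varepsilon/2)^k\bigr)^\ell .$$
Let $\mathcal B$ be the set of sequences that are not rich. Summing over $\ell\ge1$ and over $\sigma$ gives
$$\mathbb E[\mathbf 1_{\mathcal B}\,N/r]\le 2^k(2/\varepsilon)^k/r\le\beta\varepsilon^k/2 .$$
Now apply Lemma 6 with $y=\varepsilon$. ∎

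The next lemma treats the opposite case. For a function $f$ on vertices and a tuple $Z=(z_1,\dots,z_m)$, write $f(Z)=(f(z_1),\dots,f(z_m))$.

**Lemma 8.** *Let $m,r\ge1$ be integers and $\eta\in(0,1)$, and put*
$$\varepsilon=\frac{\eta}{10m},\qquad \theta=\frac\varepsilon4,\qquad L=\Bigl\lceil\frac{8(r+1)}{\eta}\Bigr\rceil. \tag{3}$$
*Let $\mathcal T$ be admissible, with $V\notin\lceil m(r+L)/\theta\rceil\mathcal T$. Suppose that every $(\mathcal T,\theta)$-robust distribution on every $r$-tuple is $\varepsilon$-predictable. Then there is a distribution $\kappa$ on functions $f:V\to\{0,1\}$ such that, for every tuple $Z$ of length at most $m$, the law of $f(Z)$ is $(\mathcal T,\eta)$-robust on $Z$.*

*Proof.* By (R2) it suffices to treat tuples of length exactly $m$. A *test* is a pair $(Z,R)\in V^m\times\mathcal T$. A function $f$ *fails* this test if $R$ kills $f(Z)$ on $Z$. Suppose that $\kappa$ does not exist. By minimax, there is a distribution $\Lambda$ on tests such that
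$$\text{every } f:V\to\{0,1\}\text{ fails a }\Lambda\text{-random test with probability more than }\eta. \tag{4}$$

*An experiment.* Let $T_j=(Z_j,R_j)$, for $1\le j\le r+L$, be independent samples from $\Lambda$. Let $u_1,\dots,u_{r+L}$ be uniform in $\{1,\dots,m\}$, independent of each other and of the tests. Let $z_j$ be the $u_j$th entry of $Z_j$.

By Lemma 5, we may fix in advance a $(\mathcal T,\theta)$-robust distribution $\pi_W$ on $\{0,1\}^W$ for every non-empty $W\subseteq V$ with $|W|\le m(r+L)$. Let $W$ now be the set of all entries of $Z_1,\dots,Z_{r+L}$. Conditionally on all the $T_j$ and $u_j$, sample $g\sim\pi_W$.

The joint law of $g$ and the pairs $(T_j,u_j)$ is invariant under permutations of these pairs. Also, $g$ fails each $T_j$ with probability at most $\theta$.

*A predictor.* By (R1) and (R2), conditionally on $(z_1,\dots,z_r)$, the law of $(g(z_1),\dots,g(z_r))$ is $(\mathcal T,\theta)$-robust on $(z_1,\dots,z_r)$. It is therefore $\varepsilon$-predictable. Averaging over $(z_1,\dots,z_r)$, we find a fixed index $i\le r$ and a fixed function $\varphi:V^r\times\{0,1\}^{i-1}\to\{0,1\}$ such that
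$$\Pr\bigl[\varphi\bigl(z_1,\dots,z_r;\,g(z_1),\dots,g(z_{i-1})\bigr)\ne g(z_i)\bigr]\le\varepsilon .$$
Define a random function on all of $V$ by
$$f(v)=\varphi\bigl(z_1,\dots,z_{i-1},v,z_{i+1},\dots,z_r;\,g(z_1),\dots,g(z_{i-1})\bigr).$$
Then $\Pr[f(z_i)\ne g(z_i)]\le\varepsilon$.

Fix $j>r$. Exchanging $(T_i,u_i)$ with $(T_j,u_j)$ preserves the law of the experiment and changes neither $f$ nor $g$. Hence $\Pr[f(z_j)\ne g(z_j)]\le\varepsilon$. Since $u_j$ is uniform and independent of $(f,g,T_j)$, it follows that $\Pr[f(Z_j)\ne g(Z_j)]\le m\varepsilon$. Consequently
$$\Pr[f\text{ fails }T_j]\le m\varepsilon+\theta\le\eta/8\qquad(r<j\le r+L). \tag{5}$$

*A counting argument.* Condition on $z_1,\dots,z_r$. The tests $T_{r+1},\dots,T_{r+L}$ are still independent samples from $\Lambda$. The function $f$ now belongs to a fixed list of at most $2^r$ functions, one for each value of $(g(z_1),\dots,g(z_{i-1}))$.

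By (4) and Chernoff's inequality, each listed function fails fewer than $\eta L/2$ of these $L$ tests with probability at most $e^{-\eta L/8}\le e^{-r-1}$. So with probability at least $1/2$, every listed function fails at least $\eta L/2$ of them. The expected number of them that $f$ fails is therefore at least $\eta L/4$, contrary to (5). ∎

## 4. Finding a robust rich distribution

We need two standard inequalities [11, Lemmas 26.2 and 26.9]. Let $\zeta_1,\dots,\zeta_q$ be independent uniform signs, independent of everything else.

- *Symmetrization.* If $\mathcal G$ is a finite family of real functions and $e,e_1,\dots,e_q$ are independent and identically distributed, then
$$\mathbb E\max_{g\in\mathcal G}\Bigl(\mathbb Eg(e)-\frac1q\sum_ig(e_i)\Bigr)\le\frac2q\,\mathbb E\max_{g\in\mathcal G}\sum_i\zeta_ig(e_i).$$
- *Contraction.* If $A\subseteq\mathbb R^q$ is finite and $\psi:\mathbb R\to\mathbb R$ is $\ell$-Lipschitz, then
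$$\mathbb E\max_{t\in A}\sum_i\zeta_i\psi(t_i)\le\ell\,\mathbb E\max_{t\in A}\sum_i\zeta_it_i .$$

**Lemma 9.** *Let $B,\tau,\delta>0$. Let $a_v$ $(v\in D)$ be finitely many vectors of norm at most $1$ in a Euclidean space, and let $e$ be a random vector of norm at most $B$. Suppose that $\Pr[\langle a_v,e\rangle\le\tau]>\delta$ for every $v\in D$. Then for every integer $q\ge4B^2/(\tau\delta)^2$ there are $e_1,\dots,e_q$ in the support of $e$ such that every $v\in D$ satisfies $\langle a_v,e_i\rangle<2\tau$ for some $i$.*

*Proof.* Let $\psi$ equal $1$ on $(-\infty,\tau]$, equal $0$ on $[2\tau,\infty)$, and be linear in between. Take independent copies $e_1,\dots,e_q$ of $e$. The two inequalities above and Cauchy–Schwarz give
$$\mathbb E\max_{v\in D}\Bigl(\mathbb E\psi(\langle a_v,e\rangle)-\frac1q\sum_i\psi(\langle a_v,e_i\rangle)\Bigr)\le\frac{2}{q\tau}\,\mathbb E\Bigl\|\sum_i\zeta_ie_i\Bigr\|\le\frac{2B}{\tau\sqrt q}\le\delta .$$
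Choose an outcome in which the maximum is at most $\delta$. Since $\mathbb E\psi(\langle a_v,e\rangle)>\delta$, we have $\sum_i\psi(\langle a_v,e_i\rangle)>0$ for every $v\in D$. ∎

Given $k\ge1$ and $\beta\in(0,1/2]$, define
$$y=\frac1{2n},\quad \gamma=\frac{\beta y^k}{8},\quad \alpha=\frac{\gamma}{(8n)^k},\quad \delta=\frac{\alpha}{k2^k},\quad \eta=\frac\delta3,\quad m=\Bigl\lceil\frac{2^{k+1}}{\alpha\beta}\Bigr\rceil,\quad s=\Bigl\lceil\frac{64n^2}{\delta^3}\Bigr\rceil+1. \tag{6}$$
Note that $m\ge n$, $s\ge n+1$, $\alpha\ge2\delta$ and $\eta\le y/4$.

**Lemma 10.** *Let $\mathcal S$ be admissible, with $V\notin s\mathcal S$. Let $\kappa$ be a distribution on functions $f:V\to\{0,1\}$ such that the law of $f(Z)$ is $(s\mathcal S,\eta)$-robust on $Z$ for every tuple $Z$ of length at most $m$. Then some $m$-tuple carries an $(\mathcal S,1/2)$-robust, $(k,\beta)$-rich distribution.*

*Proof.* Put $D=\{v\in V:\kappa(f(v)=0)\ge y\}$.

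**Step 1.** *$D\notin(s-1)\mathcal S$. In particular, $D$ is non-empty.*

Suppose otherwise, and let $J_1,\dots,J_b$ be the anticomponents of $J$. Choose $j\in\{0,\dots,b\}$ maximal such that some $Y\subseteq V\setminus D$ induces a copy of the join of $J_1,\dots,J_j$. Let $X$ be the set of all vertices complete to $Y$, so that $X=V$ if $Y=\emptyset$.

The set $X\setminus D$ is basic: it is $J_{j+1}$-free if $j<b$, and complete to a copy of $J$ if $j=b$. Thus $X\in s\mathcal S$, and hence $Y\ne\emptyset$. The set $X$ kills the all-one word on $Y$. But $Y\cap D=\emptyset$, so $f$ is identically $1$ on $Y$ with probability at least $1-|Y|y\ge1/2>\eta$. This contradicts robustness.

Call an event $E\subseteq\{0,1\}^V$ *large* if $\kappa(E)\ge\delta$. For large $E$, put $d_E(v)=\kappa(f(v)=1\mid E)$.

**Step 2.** *If $E$ is large, then $\{v\in V:d_E(v)\le1/(2n)\}$ is $H$-free.*

Suppose a subset $Y$ of this set induces a copy of $H$. Then $f$ is identically $0$ on $Y$ with probability at least $\kappa(E)(1-|H|/(2n))\ge\delta/2>\eta$. Every vertex with all-zero trace on $Y$ either lies in $Y$ or is anticomplete to $Y$. So the all-zero word is killed by a union of at most $n+1\le s$ basic sets. This contradicts robustness.

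**Step 3.** *There is a distribution $\lambda$ on $D$ such that $\lambda\{v:d_E(v)\le1/(4n)\}\le\delta$ for every large $E$.*

Otherwise, minimax gives a random large event $E$ such that every $v\in D$ satisfies $d_E(v)\le1/(4n)$ with probability more than $\delta$. In $L^2(\kappa)$, let $a_v$ be the function $f\mapsto f(v)$, and let $e=\mathbf 1_E/\kappa(E)$. Then
$$\|a_v\|\le1,\qquad\|e\|\le\delta^{-1/2},\qquad\langle a_v,e\rangle=d_E(v).$$
Apply Lemma 9 with $\tau=1/(4n)$ and $q=s-1$. It covers $D$ by $s-1$ of the $H$-free sets from Step 2, contrary to Step 1.

**Step 4.** *If $I\subseteq D$ and $\lambda(I)\ge2\delta$, then*
$$\kappa\bigl\{f:\lambda(I\cap f^{-1}(1))<\lambda(I)/(8n)\bigr\}<\delta .$$

Otherwise the displayed event $E$ is large, and Step 3 gives the contradiction
$$\frac{\lambda(I)}{8n}>\mathbb E\bigl[\lambda(I\cap f^{-1}(1))\mid E\bigr]=\sum_{v\in I}\lambda(v)d_E(v)\ge\frac{\lambda(I)-\delta}{4n}\ge\frac{\lambda(I)}{8n}.$$

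**Step 5.** *Conclusion.*

Put $M(f)=D\cap f^{-1}(0)$. By the definition of $D$, we have $\mathbb E\lambda(M(f))\ge y$. For independent $f_1,\dots,f_k\sim\kappa$ and $\sigma\in\{0,1\}^k$, let
$$I_\sigma=\{v\in D:f_j(v)=\sigma_j\text{ for all }j\}.$$
We claim that
$$\Pr\Bigl[\lambda\Bigl(\bigcap_jM(f_j)\Bigr)\ge\gamma\ \text{ and }\ \lambda(I_\sigma)<\alpha\Bigr]\le k\delta. \tag{7}$$

First expose the $f_j$ with $\sigma_j=0$, and let $I$ be the set of vertices of $D$ at which they all vanish. If $\lambda(I)<\gamma$, the event in (7) cannot occur. Otherwise, expose the remaining $f_j$ one at a time, each time replacing $I$ by $I\cap f_j^{-1}(1)$.

Call such a step *bad* if it keeps less than a $1/(8n)$ fraction of the measure of $I$. Until the first bad step we have $\lambda(I)\ge\gamma(8n)^{-k}=\alpha\ge2\delta$. So by Step 4, the probability that there is a bad step is at most $k\delta$. If there is none, then $\lambda(I_\sigma)\ge\alpha$. This proves (7).

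Let $\mathcal B$ be the set of sequences $(f_1,\dots,f_k)$ with $\lambda(I_\sigma)<\alpha$ for some $\sigma$. By (7),
$$\mathbb E\Bigl[\mathbf 1_{\mathcal B}\,\lambda\Bigl(\bigcap_jM(f_j)\Bigr)\Bigr]\le\gamma+2^kk\delta\le2\gamma=\frac{\beta}{2}\cdot\frac{y^k}{2}.$$
Lemma 6 gives an event $U$ with $\kappa(U)\ge y/2$ such that independent $f_1,\dots,f_k\sim\kappa(\cdot\mid U)$ form a member of $\mathcal B$ with probability at most $\beta/2$.

Independently of these samples, choose $Z\sim\lambda^m$. The probability that $f_1(Z),\dots,f_k(Z)$ is not rich is at most
$$\beta/2+2^ke^{-\alpha m}\le\beta/2+2^k/(\alpha m)\le\beta .$$
Hence for some fixed $Z$, the law of $f(Z)$ under $\kappa(\cdot\mid U)$ is $(k,\beta)$-rich. Under this law, each member of $\mathcal S$ kills $f(Z)$ with probability at most $\eta/\kappa(U)\le2\eta/y\le1/2$. ∎

We now combine the two sides of the dichotomy.

**Proposition 11.** *For $k\ge1$ and $\beta\in(0,1/2]$ there is a positive integer $Q=Q(n,k,\beta)\le(n/\beta)^{O(k^2)}$ with the following property. If $\mathcal S$ is admissible and $V\notin Q\mathcal S$, then some tuple of length at most $Q$ carries an $(\mathcal S,1/2)$-robust, $(k,\beta)$-rich distribution.*

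*Proof.* Take the parameters in (6), and then $\varepsilon$ and $\theta$ from (3). Put $r=\lceil2\cdot4^k\beta^{-1}\varepsilon^{-2k}\rceil$, take $L$ from (3), and set
$$Q=s\lceil m(r+L)/\theta\rceil .$$
The numbers $m,s,1/\eta,1/\theta$ are at most $(n/\beta)^{O(k)}$. Hence $r,L,Q\le(n/\beta)^{O(k^2)}$, with absolute implied constants. Let $\mathcal T=s\mathcal S$.

Suppose some $(\mathcal T,\theta)$-robust distribution on an $r$-tuple is not $\varepsilon$-predictable. By Lemma 7 and (R3), conditioning it gives a distribution that is $(k,\beta)$-rich and $(\mathcal T,2\theta/\varepsilon)$-robust. This suffices, since $2\theta/\varepsilon=1/2$ and $\mathcal S\subseteq\mathcal T$.

Otherwise Lemma 8 supplies a distribution $\kappa$, and Lemma 10 applies. ∎

## 5. Proof of Theorem 1

**Proposition 12.** *For every $k\ge1$ there is a positive integer $K_k=K_k(n)\le n^{(2k)^{O(k)}}$ such that the following holds for every graph $G$. Let $\mathcal S$ be admissible, with $V\notin K_k\mathcal S$. Suppose that a set $R(v_1,\dots,v_i)\in\mathcal S$ is given for every vertex sequence of length $i$, where $0\le i<k$. Then for every graph $F$ on $\{1,\dots,k\}$ there are $v_1,\dots,v_k\in V$, not necessarily distinct, such that*

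1. *$v_i$ is adjacent to $v_j$ if and only if $ij\in E(F)$;*
2. *$v_{i+1}\notin R(v_1,\dots,v_i)$ for $0\le i<k$.*

*Proof.* We may take $K_1=1$. Suppose $K=K_k$ exists, and put
$$\xi=\frac1{4K},\qquad\beta=\frac{\xi^k}{2},\qquad Q=Q(n,k,\beta),\qquad K_{k+1}=Q^2K+1 .$$
Then $K_{k+1}\le(nK_k)^{O(k^3)}$, which gives the stated bound. Let $G,\mathcal S,R,F$ be given for $k+1$.

Put $V'=V\setminus R(\emptyset)$ and $G'=G[V']$. Let $\mathcal S_0$ consist of the members of $\mathcal S$ contained in $V'$. Then $V'\notin Q^2K\mathcal S_0$. Apply Proposition 11 to $G'$ and the family $QK\mathcal S_0$. It gives a tuple $Z$ of at most $Q$ vertices of $V'$, and a $(k,\beta)$-rich distribution $\pi$ that is $(QK\mathcal S_0,1/2)$-robust on $Z$ in $G'$.

*Forbidden words.* For $0\le i\le k$ and words $w_1,\dots,w_i$, let $\Phi(w_1,\dots,w_i)$ be the probability that appending $k-i$ independent samples from $\pi$ produces a sequence that is not rich. Thus $\Phi(\emptyset)\le\beta$. For $i<k$, define
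$$B(w_1,\dots,w_i)=\{w:\Phi(w_1,\dots,w_i,w)>\Phi(w_1,\dots,w_i)/\xi\}.$$
By Markov's inequality, this set has $\pi$-measure at most $\xi$. Moreover,
$$\text{if } w_{i+1}\notin B(w_1,\dots,w_i)\text{ for all }0\le i<k,\text{ then }w_1,\dots,w_k\text{ is rich.} \tag{8}$$
Indeed, in that case $\Phi(w_1,\dots,w_k)\le\beta\xi^{-k}<1$, and this value of $\Phi$ is either $0$ or $1$.

*A new admissible family.* Let $\mathcal S'$ consist of all subsets of sets of the form
$$X\cup\{x\in V':\operatorname{tr}_Z(x)\in B\},\qquad\text{where }X\in Q\mathcal S_0\text{ and }\pi(B)\le\xi .$$
It contains $\mathcal S_0$, so it is admissible for $G'$.

We claim that $V'\notin K\mathcal S'$. Suppose $K$ such sets cover $V'$, and let $(X_j,B_j)$ be the corresponding pairs. Then $\bigcup_jX_j\in QK\mathcal S_0$ kills every word outside $\bigcup_jB_j$. These words have total measure at least $1-K\xi=3/4$, contrary to robustness.

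*The induction.* For $0\le i<k$ and $x_1,\dots,x_i\in V'$, let $R'(x_1,\dots,x_i)$ be the set
$$\Bigl(V'\cap\bigcup_{z\in Z}R(z,x_1,\dots,x_i)\Bigr)\cup\bigl\{x\in V':\operatorname{tr}_Z(x)\in B\bigl(\operatorname{tr}_Z(x_1),\dots,\operatorname{tr}_Z(x_i)\bigr)\bigr\}.$$
It belongs to $\mathcal S'$. Apply the induction hypothesis to $G',\mathcal S',R'$ and the graph $F$ with its first vertex deleted. Let $x_1,\dots,x_k$ be the resulting vertices.

By (8), the traces of $x_1,\dots,x_k$ form a rich sequence. So some entry $z$ of $Z$ is adjacent to $x_j$ exactly when $1$ is adjacent to $j+1$ in $F$. Since $z\in V'$, we have $z\notin R(\emptyset)$. By the definition of $R'$, we have $x_{i+1}\notin R(z,x_1,\dots,x_i)$ for $0\le i<k$. Thus $z,x_1,\dots,x_k$ is the required sequence. ∎

**Proof of Theorem 1.** Let $h=|H|$, and let $\mathcal S$ be the family of unions of at most $h+1$ basic sets. Subsets of basic sets are basic, so $\mathcal S$ is admissible.

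For $0\le i\le h$, let $R(v_1,\dots,v_i)=\{v_1,\dots,v_i\}$, with one exception. If $i=h$ and these vertices induce a copy of $H$, we also include every vertex anticomplete to that copy. All these sets belong to $\mathcal S$.

Suppose that $V\notin K_{h+1}\mathcal S$. Apply Proposition 12, taking $F$ to be a copy of $H$ on $\{1,\dots,h\}$ together with the isolated vertex $h+1$. The resulting vertices are distinct, by condition 2. By condition 1, the vertices $v_1,\dots,v_h$ induce a copy of $H$, and $v_{h+1}$ is anticomplete to it. So $v_{h+1}\in R(v_1,\dots,v_h)$, contrary to condition 2.

Hence $V$ is a union of at most $(h+1)K_{h+1}$ basic sets, which we may make disjoint. Both $n$ and $h+1$ are at most $(|J|+1)^h$. So the number of sets is at most $(|J|+1)^{C(h)}$ for a suitable $C(h)\le(2h)^{O(h)}$. ∎

## 6. Consequences

**Proof of Theorem 2.** We use induction on $a$. If $a=1$, one part suffices. Otherwise let $G$ be $\{H,J\}$-free, and apply Theorem 1 with $H_1$ and $J$. There is no copy of $J$ in $G$, so each of the at most $(|J|+1)^{C(|H_1|)}$ parts is either permitted or anticomplete to a copy of $H_1$. A part of the second kind contains no copy of $H\setminus V(H_1)$, and we partition it by induction. ∎

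**Proof of Corollary 4.** Given $H$ and $\psi$, put $\phi(x)=(x+2)^{C(|H|)}(\psi(x)+1)$. Suppose that $\chi(G)>\phi(\omega)$, where $\omega=\omega(G)$. Apply Theorem 1 with $J=K_{\omega+1}$. Some part $A$ satisfies $\chi(A)>\psi(\omega)+1$. In particular, $|A|\ge2$ and $\chi(A)>\psi(\omega(A))$. The anticomponents of $J$ are single vertices, and $G$ has no copy of $J$. So $A$ is $H$-free or anticomplete to a copy of $H$. Thus $H$ is self-isolating.

Now let $H$ be a forest whose components $H_i$ are good. Choose a non-decreasing polynomial $p\ge1$ such that $\chi\le p(\omega)$ for all $H_i$-free graphs and all $i$. Every $H$-free graph $G$ then satisfies
$$\chi(G)\le P(H,K_{\omega(G)+1})\,p(\omega(G)).$$
By Theorem 2, this is at most a polynomial in $\omega(G)$. The converse holds because $H_i$-free graphs are $H$-free. ∎

**Proof of Theorem 3.** Since $P(H,J)=P(\overline J,\overline H)$, we may assume that $a\le b$. Put $x=1+b/a\ge2$. Then
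$$x^a\le\binom{a+b}{a}\le(ex)^a\le x^{3a}. \tag{9}$$

*Upper bound.* Let $H_1,\dots,H_a$ be the components of $H$. Divide the anticomponents of $J$ into $g\le a$ non-empty groups, each with at most $\lceil b/a\rceil$ members. Let $J^1,\dots,J^g$ be the subgraphs of $J$ induced by these groups. Then $|J^j|+1\le hx+1\le x^{h+1}$.

For $1\le i\le a$ and $1\le j\le g$, say that a vertex set has *type $(i,j)$* if it contains neither the disjoint union of $H_i,\dots,H_a$ nor the join of $J^j,\dots,J^g$. The vertex set of an $\{H,J\}$-free graph $G$ has type $(1,1)$.

Given a set $X$ of type $(i,j)$, apply Theorem 1 to $G[X]$, $H_i$ and $J^j$. We obtain at most $x^{(h+1)C(h)}$ parts, each of one of three kinds:

- a permitted set;
- a set anticomplete to a copy of $H_i$ in $G[X]$, in which case $i<a$ and the part has type $(i+1,j)$;
- a set complete to a copy of $J^j$ in $G[X]$, in which case $j<g$ and the part has type $(i,j+1)$.

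After at most $a+g-1\le 2a$ rounds, all parts are permitted. By (9), the upper bound holds with $c=2(h+1)C(h)$.

*Lower bound.* Fix a graph $F$, with $d\ge2$ vertices, that contains a copy of every graph on at most $h$ vertices. Every permitted set is $F$-free. Put
$$p=\frac1{2\sqrt x},\qquad N=\lfloor x^{a/20}\rfloor,\qquad u=\lceil x^{a/40}\rceil .$$
Let $G$ be a random graph on $N$ vertices in which each pair is non-adjacent independently with probability $p$. We show that three expectations tend to $0$ as $a\to\infty$, uniformly in $b\ge a$.

First, the expected number of stable sets of size $a$ is at most
$$\bigl(Np^{(a-1)/2}\bigr)^a\le x^{(a/20-(a-1)/4)a}.$$

Second, $b\ge ax/2$, so for $a\ge 2$ we have $p(b-1)/2\ge a\sqrt x/16\ge(a/16)\ln x$. The expected number of cliques of size $b$ is therefore at most
$$\bigl(Ne^{-p(b-1)/2}\bigr)^b\le x^{(a/20-a/16)b}.$$

Third, take a set of $u\ge d$ vertices, and a maximal family of $d$-subsets of it that pairwise share at most one vertex. Every $d$-subset shares a pair with some member of the family. Counting shows that the family has at least $\binom u2\big/\binom d2^2\ge u^2/d^4$ members. These members induce copies of $F$ independently, each with probability at least $p^{d^2}\ge x^{-2d^2}$. So the expected number of $F$-free sets of size $u$ is at most
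$$\Bigl(N\exp\bigl(-x^{a/40-2d^2}/d^4\bigr)\Bigr)^u .$$
This is at most $N^{-u}$ once $a$ is large in terms of $d$.

Thus, if $a\ge a_0$ for a suitable $a_0=a_0(h)$, some outcome $G$ has no stable set of size $a$, no clique of size $b$, and no $F$-free set of size $u$. Since $H$ has a stable set of size $a$ and $J$ has a clique of size $b$, the graph $G$ is $\{H,J\}$-free. Its permitted sets have at most $u-1\le x^{a/40}$ vertices. Increasing $a_0$ if necessary and using (9), we obtain
$$P(H,J)\ge Nx^{-a/40}\ge x^{a/50}\ge\binom{a+b}{a}^{1/150}.\qquad ∎$$
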